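# What is the exact probability of neutrino conversion in uniformly accelerated matter?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrino flavour oscillations in homogeneous matter with constant proper acceleration are treated without the adiabatic approximation, for any acceleration and any direction of the neutrino. For two flavours the probability of a jump between the matter eigenstates is found exactly as an infinite product and is enclosed between two closed-form bounds. For any number of flavours and generic parameters, the scattering matrix is shown to be the limit of a product of Landau–Zener matrices, whose entries are read off the motion of a damped classical top.

---

In this note we replace the approximate resonance condition for accelerated matter of Studenikin and Tokarev [1, 2] by exact transition probabilities. Their condition extends the result for uniform motion [3] by averaging the potential along the path. Later work on accelerated matter has dealt with rotation [4, 5]. Exact solutions for any number of flavours are known for static exponential [6] and linear [7] density profiles. We know of no exact transition probability for relativistic uniform acceleration, even with two flavours. Our main results are Eqs. (8), (10) and (12) for two flavours and Eq. (15) for $N$ flavours.

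Consider $N$ flavours in unpolarized matter with rest-frame electron density $n$, moving with velocity $v$ along an axis at the angle $\phi$ to the neutrino. The evolution equation is [3]

$$
i\frac{d\psi}{dx}=(H_0+V\Pi)\psi,\qquad V=\sqrt2G_Fn\gamma\,(1-v\cos\phi),\tag{1}
$$

where $H_0$ is the vacuum Hamiltonian, $\Pi=|\nu_e\rangle\langle\nu_e|$ and $\gamma=(1-v^2)^{-1/2}$. We assume that the masses are distinct and that $\nu_e$ overlaps with every mass state. Orthonormalizing $\nu_e,H_0\nu_e,H_0^2\nu_e,\dots$ then gives a basis in which $H_0+V\Pi$ is a Jacobi matrix, that is, real and tridiagonal with positive off-diagonal entries. Its spectrum is simple for every $V$.

For two flavours put $\Delta=\delta m^2/2E$, and let $\theta$ and $\theta_m$ be the mixing angles in vacuum and in matter. In the adiabatic limit the conversion probability oscillates below the envelope $\sin^2[\theta_m(0)+\theta_m(x)]$. The envelope reaches unity when the usual resonance condition [8] holds for the mean of the end values,

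$$
\tfrac12\,[V(0)+V(x)]=\Delta\cos2\theta .\tag{2}
$$

The path average of [1, 2] comes from neglecting path ordering in (1). It agrees with (2) for linear $V$, but not in general. Neither condition gives the probability of a nonadiabatic transition.

Let all the matter now move with the same proper acceleration $a$, so that $\gamma v=ax\equiv\sinh\eta$. Since the velocity is uniform in space, the continuity equation gives $n\gamma=n_0=\text{const}$. Here we depart from [1], where $n$ itself is held fixed. That choice agrees with ours to first order in $v$, but it does not conserve the number of electrons in a homogeneous flow, and we do not solve it. With $V_0=\sqrt2G_Fn_0$ we have $V=V_0(1-v\cos\phi)$. A transverse acceleration thus has no effect, and we take $\cos\phi\neq0$. Eq. (1) becomes

$$
i\frac{d\psi}{d\eta}=(Ae^{\eta}+Be^{-\eta})\psi,\qquad
A=\frac{H_0+V_0(1-\cos\phi)\Pi}{2a},\quad B=\frac{H_0+V_0(1+\cos\phi)\Pi}{2a}.\tag{3}
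$$

Order the eigenvalues of $A$ as $\alpha_1>\dots>\alpha_N$ and those of $B$ as $\beta_1<\dots<\beta_N$, with real unit eigenvectors $|\alpha_i\rangle$ and $|\beta_j\rangle$. Let $\Psi_+$ and $\Psi_-$ be the fundamental solutions whose columns behave as

$$
|\alpha_i\rangle e^{-i\alpha_ie^{\eta}}\quad(\eta\to+\infty),\qquad |\beta_j\rangle e^{i\beta_je^{-\eta}}\quad(\eta\to-\infty),\tag{4}
$$

respectively. The unitary scattering matrix is $S=\Psi_+^{-1}\Psi_-$. With this ordering, adiabatic propagation corresponds to an antidiagonal $S$.

In the variable $e^\eta$, Eq. (3) has two irregular singular points of rank one, and the asymptotics (4) hold throughout $|\mathrm{Im}\,\eta|<\pi$ [9]. We may therefore compute $S$ on the line $\eta=s+i\pi/2$, where the equation is real:

$$
\frac{d\psi}{ds}=M(s)\psi,\qquad M(s)=Ae^{s}-Be^{-s}.\tag{5}
$$

Take first $N=2$. Eq. (3) is then of the double-confluent Heun class [10], and we seek the jump probability $P=|S_{11}|^2$. Let $\theta_\pm$ and $\Delta_\pm$ be the mixing angles and level splittings at $V=V_0(1\mp\cos\phi)$. Define

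$$
\kappa=\frac{\sqrt{\Delta_+\Delta_-}}{a},\qquad \mu=\cos^2(\theta_+-\theta_-)=1-\langle\alpha_1|\beta_1\rangle^2\in(0,1).
$$

After removing the traces and shifting $s$, we have $M=\frac\kappa4(e^s\Sigma_++e^{-s}\Sigma_-)$. The traceless matrices $\Sigma_\pm$ satisfy

$$
\Sigma_+|\alpha_2\rangle=-|\alpha_2\rangle,\qquad \Sigma_-|\beta_1\rangle=|\beta_1\rangle,\qquad \mathrm{tr}\,\Sigma_+\Sigma_-=2-4\mu .
$$

In the non-orthogonal basis $(|\beta_1\rangle,|\alpha_2\rangle)$ they are therefore triangular:

$$
\Sigma_+=\begin{pmatrix}1&0\\ b_+&-1\end{pmatrix},\qquad \Sigma_-=\begin{pmatrix}1&b_-\\0&-1\end{pmatrix},\qquad b_+b_-=-4\mu .
$$

In this basis write the first column of $\Psi_-$ as $(y\,e^{(\kappa/2)\sinh s},\,\psi_2)$, and put $Z=s+\kappa\sinh s$. The first row of (5) reads $e^Zy'=\frac\kappa4b_-e^{(\kappa/2)\sinh s}\psi_2$. The second row then gives

$$
(e^{Z}y')'=-\frac{\kappa^2\mu}{4}\,e^{Z}y,\tag{6}
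$$

with $y\to1$ and $e^Zy'\to0$ as $s\to-\infty$. Projecting on $|\alpha_1\rangle$ at $s\to+\infty$, we find $S_{11}=\langle\alpha_1|\beta_1\rangle\,y(+\infty)$.

We solve (6) by iteration, as in Krein's theory of strings. With $f(s)=\int_s^\infty e^{-Z}$ and $f(s_{k+1})\equiv0$,

$$
y(+\infty)=\sum_{k\ge0}\Big(-\frac{\kappa^2\mu}{4}\Big)^k\int_{s_1<\dots<s_k}\prod_{l=1}^k e^{Z(s_l)}\,[f(s_l)-f(s_{l+1})]\,ds_l .
$$

The integrand equals $\det G(s_l,s_{l'})$, where $G(s,s')=e^{Z(s)/2}f(\max(s,s'))\,e^{Z(s')/2}$. The series is thus the Fredholm determinant of $1-\kappa^2\mu G/4$.

The functions $e^{Z/2}$ and $e^{Z/2}f$ decay at $-\infty$ and $+\infty$ respectively, have unit Wronskian, and are annihilated by

$$
\mathcal L=-\frac{d^2}{ds^2}+\frac{Z'^2}{4}+\frac{Z''}{2}=-\frac{d^2}{ds^2}+\frac{\kappa^2}{4}\cosh^2s+\frac\kappa2e^{s}+\frac14 .\tag{7}
$$

Hence $G=\mathcal L^{-1}$. This operator is positive, and its trace, computed below, is finite. Denoting the eigenvalues of $\mathcal L$ by $\mathcal E_k$, we obtain the exact jump probability

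$$
\boxed{\,P=(1-\mu)\prod_{k=1}^\infty(1-\mu\lambda_k)^2,\qquad \lambda_k=\frac{\kappa^2}{4\mathcal E_k}\,}\tag{8}
$$

The $\lambda_k$ depend on $\kappa$ alone. They lie in $(0,1)$ because the potential in (7) exceeds $\kappa^2/4$. The operator $\mathcal L/\kappa^2$ decreases with $\kappa$, so by the min–max principle every $\lambda_k$ increases with $\kappa$. Therefore $P$ is a strictly increasing function of the acceleration.

The sum of the $\lambda_k$ can be found in closed form. Substituting $s'-s=2r$ and integrating over $(s+s')/2$ gives

$$
\mathrm{tr}\,G=\iint_{s<s'}e^{Z(s)-Z(s')}\,ds\,ds'=4\int_0^\infty e^{-2r}K_0(2\kappa\sinh r)\,dr .
$$

Write $e^{-2r}=\cosh2r-\sinh2r$. Nicholson's formula [11] states that $\int_0^\infty K_0(2\kappa\sinh r)\cosh2r\,dr=\frac{\pi^2}{8}[J_1^2(\kappa)+Y_1^2(\kappa)]$. The integral with $\sinh2r$ equals $1/(2\kappa^2)$. It follows that

$$
1+2\sum_k\lambda_k=h(\kappa)\equiv\frac{\pi^2\kappa^2}{4}\,[J_1^2(\kappa)+Y_1^2(\kappa)].\tag{9}
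$$

Since $(1-\mu)^{\lambda}\le1-\mu\lambda\le e^{-\mu\lambda}$ for $0\le\lambda\le1$, Eqs. (8) and (9) give

$$
\boxed{\,(1-\mu)^{h(\kappa)}\le P\le(1-\mu)\,e^{-\mu[h(\kappa)-1]}\,}\tag{10}
$$

for every acceleration, direction and mixing angle. In the limiting cases,

$$
-\ln P\simeq
\begin{cases}
-\ln\sin^2(\theta_+-\theta_-), & \kappa\ll1,\\
\mu\,h(\kappa), & \mu\ll1,\ \text{uniformly in }\kappa,\\
\pi\kappa\mu/2, & \mu\ll1,\ \kappa\gg1 .
\end{cases}\tag{11}
$$

The first line is the sudden limit and the last is the Landau–Zener formula. The middle line joins the two.

Eq. (8) refers to the whole motion, $-1<v<1$. Between finite velocities $v_1<v_2$, the modulus of the jump amplitude differs from $\sqrt P$ by at most $|\theta_m(v_1)-\theta_-|+|\theta_m(v_2)-\theta_+|$. This is because the coupling of the instantaneous eigenstates is $d\theta_m/dx$, which has a constant sign.

There is also an exact answer for a $\nu_e$ emitted into resonant matter, $V_0=\Delta\cos2\theta$, that starts from rest. In the flavour basis the traceless parts of $A$ and $B$ then obey $\sigma_3A\sigma_3=-B$. If $\psi(\eta)$ is the first column of $\Psi_+$, then $\sigma_3\psi(-\eta)$ is, up to sign, the first column of $\Psi_-$. Hence

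$$
S_{11}=\pm\psi(0)^\dagger\sigma_3\psi(0)=\pm(2w-1),
$$

where $w$ is the probability that the $\nu_e$ leaves in the state $|\alpha_1\rangle$. Since $P>0$, the sign of $2w-1$ does not depend on $a$. It is fixed by the limit $a\to\infty$, in which $w\to\sin^2\theta_+$. The final survival probability, averaged over the oscillations, is $w\sin^2\theta_++(1-w)\cos^2\theta_+$. Here $\theta_-=\pi/2-\theta_+$, so $\mu=\sin^22\theta_+$ and

$$
\overline P_{\nu_e\to\nu_e}=\frac12\Big[1+(1-\mu)\prod_{k=1}^\infty(1-\mu\lambda_k)\Big],\tag{12}
$$

with $\kappa=\Delta_+/a$ and $\Delta_+^2=\Delta^2(\sin^22\theta+\cos^22\theta\cos^2\phi)$.

Consider now an arbitrary $N$. Work in the eigenbasis of $A$, and put $\Lambda=\mathrm{diag}(\beta_j)$. Introduce an auxiliary parameter $t\ge1$, an orthogonal matrix $g(t)$ and a real antisymmetric matrix $W(t)$ by

$$
\dot g=Wg,\qquad \dot W+\frac Wt=-4[A,Q],\qquad Q=g\Lambda g^T,\qquad g_{ij}(1)=\langle\alpha_i|\beta_j\rangle,\quad W(1)=0.\tag{13}
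$$

These equations describe a top released from rest in the potential $\mathrm{tr}\,AQ$, with friction $1/t$. We shall show that $g$ tends to a diagonal matrix of signs. We absorb these signs into the $|\beta_j\rangle$ and write $g=e^X$ for large $t$. For $i<j$ define

$$
\omega_{ij}=2\sqrt{(\alpha_i-\alpha_j)(\beta_j-\beta_i)},\qquad e^{2\eta_{ij}}=\frac{\beta_j-\beta_i}{\alpha_i-\alpha_j},\qquad z_{ij}=\frac12\sqrt{\frac t{\omega_{ij}}}\,(\omega_{ij}X_{ij}+iW_{ij}).\tag{14}
$$

Put also $\rho_{ij}=\rho_{ji}=|z_{ij}|^2$ and $\eta_{ji}=\eta_{ij}$. We assume that the $\eta_{ij}$ of different pairs are distinct, which is a generic condition. Then, for every acceleration, the $z_{ij}$ stay bounded and

$$
\boxed{\,S=\prod_{i<j}R_{ij}(t)+O(t^{-1/6})\qquad(t\to\infty)\,}\tag{15}
$$

where factors with larger $\eta_{ij}$ stand to the left. The matrix $R_{ij}$ differs from unity only in the $(i,j)$ block, which is

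$$
\begin{pmatrix}e^{-\pi\rho_{ij}}&r_{ij}\\-r_{ij}^*&e^{-\pi\rho_{ij}}\end{pmatrix},\qquad
r_{ij}=\frac{\sqrt{2\pi}\,z_{ij}}{\Gamma(1-i\rho_{ij})}\,e^{-\pi\rho_{ij}/2-i\pi/4+i\Theta_{ij}}.\tag{16}
$$

With $L_{ik}(\eta)=\mathrm{sgn}(k-i)\ln|\tanh\frac12(\eta-\eta_{ik})|$, the phase is

$$
\Theta_{ij}=\omega_{ij}t-\rho_{ij}\ln(4\omega_{ij}t)+\sum_{k\ne i,j}\big[\rho_{ik}L_{ik}(\eta_{ij})-\rho_{jk}L_{jk}(\eta_{ij})\big].\tag{17}
$$

The system (13) is an isomonodromic deformation [12]. For $N=2$ it is the third Painlevé equation $\ddot u+\dot u/t+\kappa^2\sin u=0$, whose large-$t$ asymptotics are classical [9]. For general $N$ the opposite limit $t\to0$ was solved by Wang and Xu [13]. The idea of deforming a problem until its level crossings separate is taken from [14]. It has been applied to other singularity types in [15] and, in the form closest to ours, in [16]. The additional difficulty here is that the top has many equilibria, and we must prove that the physical initial data lead to the lowest one. The derivation has four steps.

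First we show that the deformation preserves $S$. The derivative of $\mathrm{tr}\,AQ+\frac18\mathrm{tr}\,W^TW$ is $-\mathrm{tr}\,W^TW/(4t)$, so the solution of (13) exists for all $t\geq1$ and $W$ is bounded. Put

$$
H=t\big(e^\eta A+e^{-\eta}Q+\tfrac i2W\big),\qquad K=e^\eta A-e^{-\eta}Q+\tfrac i2W.\tag{18}
$$

At $t=1$, $H$ is the Hamiltonian of (3). Eqs. (13) imply $\partial_tH-\partial_\eta K=i[H,K]$. Since $W$ and $g^TWg$ have zero diagonals, the equation $i\partial_\eta\Psi=H\Psi$ has solutions with the expansions

$$
\Psi_+=(1+e^{-\eta}F_++\dots)\,e^{-itAe^\eta},\qquad \Psi_-=g\,(1+e^{\eta}F_-+\dots)\,e^{it\Lambda e^{-\eta}},
$$

where $[F_+,A]=\frac i2W$ and $[F_-,\Lambda]=\frac i2g^TWg$. The matrices $(\partial_t+iK)\Psi_\pm$ solve the same equation in $\eta$. Substituting the expansions shows that they tend to zero as $\eta\to\pm\infty$, so they vanish identically. Hence $S=\Psi_+^{-1}\Psi_-$ does not depend on $t$.

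Second, we show that no leading minor $D_k=\det(S_{ij})_{i,j\le k}$ vanishes. Take $t=1$, use the Jacobi basis, and let $k\le N/2$. Let $\psi_j(s)$ be the columns of $\Psi_-$ and $\chi_i(s)$ the rows of $\Psi_+^{-1}$ on the line of Eq. (5). Then $\chi_i'=-M\chi_i$, and as $s\to+\infty$

$$
\chi_i(s)\sim|\alpha_i\rangle e^{-\alpha_ie^s},\qquad \psi_j(-s)\sim|\beta_j\rangle e^{\beta_je^s}.
$$

Because $A-B$ has rank one, the two spectra strictly interlace, and so $\beta_k<\alpha_k$. Hence $\chi_i(s)\cdot\psi_j(-s)\to0$ for $i,j\le k$. Differentiating this product and using $M(s)+M(-s)=2(A-B)\cosh s$, we get

$$
S_{ij}=\chi_i(0)\cdot\psi_j(0)=-\frac{2V_0\cos\phi}{a}\int_0^\infty\chi_{i,e}(s)\,\psi_{j,e}(-s)\cosh s\,ds,\tag{19}
$$

where the index $e$ marks the $\nu_e$ component, which is the first one. The spans of $\chi_1,\dots,\chi_k$ and of $\psi_1,\dots,\psi_k$ are characterized by their growth rates. They therefore have real bases, and passing to these multiplies $D_k$ by a nonzero factor.

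We now use two classical facts.

- The eigenvector of the $i$-th largest eigenvalue of a Jacobi matrix has $i-1$ sign changes, and so do all nearby vectors [17].
- Along a nonzero real solution of a tridiagonal linear system with positive off-diagonal entries, the number of sign changes never increases. It drops whenever the first component vanishes [18].

A real solution in the span of $\chi_1,\dots,\chi_k$ obeys such a system for $s>0$, with $-s$ as the time. It starts from the direction of some $|\alpha_i\rangle$ with $i\le k$, so its $e$ component has at most $k-1$ zeros. The same holds for the span of $\psi_1,\dots,\psi_k$ on $s<0$, once the signs of alternate basis vectors are reversed.

Consequently neither $\det\chi_{i,e}(s_l)$ nor $\det\psi_{j,e}(-s_l)$ vanishes on the connected region $0<s_1<\dots<s_k$. By (19) and the Cauchy–Binet formula, $D_k$ is a nonzero multiple of the integral of their product with the weight $\prod_l\cosh s_l$. Thus $D_k\ne0$.

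For $k>N/2$, unitarity makes $|D_k|$ equal to the modulus of the complementary minor. Up to complex conjugation, that is the leading minor of order $N-k$ for the pair $(-A,-B)$, to which the same argument applies.

Third, we show that the top settles down. On the line $\eta=s+i\pi/2$ the deformed equation is $\Psi'=t(e^sA-e^{-s}Q+W/2)\Psi$. Let $\mathcal P(s)$ be the orthogonal projector on the span of the first $k$ columns of $\Psi_-$. The logarithmic derivative of the volume that they span is $t\,\mathrm{tr}\,\mathcal P(e^sA-e^{-s}Q)$, since the antisymmetric $W$ does not contribute. Integrating and using the asymptotics at both ends, we find

$$
-\ln|D_k|=t\int_{-\infty}^\infty\Big[e^s\Big(\sum_{i\le k}\alpha_i-\mathrm{tr}\,\mathcal PA\Big)+e^{-s}\Big(\mathrm{tr}\,\mathcal PQ-\sum_{i\le k}\beta_i\Big)\Big]ds.\tag{20}
$$

Let $\mathcal P_k$ project on the first $k$ coordinates. In the Frobenius norm, the two round brackets are at least

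$$
\tfrac12(\alpha_k-\alpha_{k+1})\|\mathcal P-\mathcal P_k\|^2\quad\text{and}\quad\tfrac12(\beta_{k+1}-\beta_k)\|\mathcal P-g\mathcal P_kg^T\|^2,
$$

respectively. The left side of (20) is finite and independent of $t$. Keeping only $0\le s\le1$ in the integral, we obtain $\|g\mathcal P_kg^T-\mathcal P_k\|=O(t^{-1/2})$ for every $k$.

So $g$ lies within $O(t^{-1/2})$ of a diagonal matrix of signs. By continuity this matrix is the same for all large $t$, and after absorbing it we have $X=O(t^{-1/2})$. Eq. (13) now gives $\dot W=O(t^{-1/2})$, whence $g(t+1)-g(t)=W(t)+O(t^{-1/2})$. Thus $W=O(t^{-1/2})$ as well, and the $z_{ij}$ are bounded.

Fourth, we compute $S$ at large $t$. The levels $\varepsilon_i=\alpha_ie^\eta+\beta_ie^{-\eta}$ satisfy $\varepsilon_i-\varepsilon_j=\omega_{ij}\sinh\xi$ for $i<j$, where $\xi=\eta-\eta_{ij}$. Each pair therefore crosses once. Expanding (18) in $X$ gives

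$$
H_{ij}=\frac t2(\omega_{ij}e^{-\xi}X_{ij}+iW_{ij})+O(e^{-\eta}),\qquad
H_{ii}=t\varepsilon_i+te^{-\eta}\sum_k(\beta_k-\beta_i)X_{ik}^2+O(t^{-1/2}e^{-\eta}).
$$

To second order, level $j$ shifts level $i$ by

$$
\frac{t\omega_{ij}}2e^{-\xi}X_{ij}^2+\frac{t\,(\omega_{ij}^2e^{-2\xi}X_{ij}^2+W_{ij}^2)}{4\omega_{ij}\sinh\xi}=\frac{\rho_{ij}}{\sinh\xi},
$$

and level $j$ receives the opposite shift. Accordingly we define the phases

$$
\Phi_i=t(\alpha_ie^\eta-\beta_ie^{-\eta})+\sum_{k\ne i}\rho_{ik}L_{ik}(\eta).
$$

Let $d$ be the distance from $\eta$ to the nearest crossing, capped at 1. For $d\ge t^{-1/3}$ the gaps are much larger than the perturbation. The eigenvalues $E_i$ of $H$ and its unit eigenvectors $u_i$, chosen with positive $i$-th component, then obey

$$
E_i-\Phi_i'=O\Big(\frac{t^{-1/2}}{d^2\cosh\eta}\Big),\qquad u_i'=O\Big(\frac{t^{-1/2}}{d^2\cosh\eta}\Big),\tag{21}
$$

and $u_i$ is within $O(t^{-1/2}/d)$ of the $i$-th basis vector. On bounded intervals these are the usual remainders of perturbation theory. For $\eta\to+\infty$ the decay follows because $H/(te^\eta)$ is analytic in $e^{-\eta}$, $X$ and $W$, equals $A$ at $e^{-\eta}=0$, and has no eigenvalue correction linear in $e^{-\eta}$. For $\eta\to-\infty$ the same argument applies to $g^THg$.

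Both quantities in (21) integrate to $O(t^{-1/6})$ over the region $d\ge t^{-1/3}$. Hence the amplitudes $c_i$ in $\psi=\sum_ic_ie^{-i\Phi_i}u_i$ are constant between crossings to this accuracy. At $\eta=\pm\infty$ they are the amplitudes that $S$ relates.

In the interval $|\xi|\le t^{-1/3}$ around the crossing $(i,j)$, all other couplings have size $O(t^{1/2})$ and oscillate with frequencies of order $t$. One integration by parts shows that dropping them changes the propagator by $O(t^{-1/3})$. Replacing $H_{ii}$ by $t\varepsilon_i$, $\sinh\xi$ by $\xi$, and $H_{ij}$ by $\sqrt{t\omega_{ij}}\,z_{ij}$ costs a further $O(t^{-1/6})$. With $\tau=\sqrt{t\omega_{ij}}\,\xi$, and up to a common phase, there remains

$$
i\frac{d}{d\tau}\begin{pmatrix}\psi_i\\ \psi_j\end{pmatrix}=\begin{pmatrix}\tau/2&z_{ij}\\z_{ij}^*&-\tau/2\end{pmatrix}\begin{pmatrix}\psi_i\\ \psi_j\end{pmatrix}.\tag{22}
$$

This is the Landau–Zener problem, solved by parabolic cylinder functions [19]. For large $|\tau|$ its two components are constants times $e^{\mp i(\tau^2/4+\rho_{ij}\ln|\tau|)}$, with errors $O(1/|\tau|)$ that are uniform for bounded $z_{ij}$. The constants at $\tau\to+\infty$ are obtained from those at $\tau\to-\infty$ by the block (16) with $\Theta_{ij}=0$.

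At the ends of the interval $|\tau|$ is of order $t^{1/6}$, and

$$
\Phi_i-\Phi_j=\tau^2/2+2\rho_{ij}\ln|\tau|+\Theta_{ij}+O(t^{-1/3}).
$$

The crossing therefore acts on the $c_i$ as $R_{ij}+O(t^{-1/6})$. Multiplying the crossings in order proves (15).

For three flavours $\eta_{13}$ lies between $\eta_{12}$ and $\eta_{23}$. If $\eta_{12}<\eta_{23}$, the product in (15) is $R_{23}R_{13}R_{12}$, and its entries $(1,3)$, $(1,2)$ and $(2,3)$ are $r_{13}$, $e^{-\pi\rho_{13}}r_{12}$ and $e^{-\pi\rho_{13}}r_{23}$. Each $r_{ij}(t)$ therefore converges separately, and likewise for the opposite order. All nine probabilities $|S_{ij}|^2$ are given by the limit of the phase $\arg(r_{12}r_{23}r_{13}^*)$ and by the three numbers

$$
p_{ij}=\exp\Big[-\frac{\pi}{2\omega_{ij}}\lim_{t\to\infty}t\,(W_{ij}^2+\omega_{ij}^2X_{ij}^2)\Big].\tag{23}
$$

For instance, $|S_{11}|^2=p_{12}p_{13}$ and $|S_{33}|^2=p_{13}p_{23}$. Unlike (10), these expressions are not in closed form, since they involve the late-time motion of the top.

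As an illustration of the scales, take two flavours in resonant matter with $\phi=0$, so that $\Delta_\pm=\Delta$ and $\mu=\sin^22\theta$. For $\sin^22\theta=0.09$ the bounds (10) fix $\ln P$ to within 5% at every acceleration. For $\delta m^2=2.5\times10^{-3}\ \mathrm{eV}^2$ and $E=1$ GeV, the value $\kappa=1$ corresponds to $a\approx6\times10^{11}\ \mathrm{m/s^2}$, which is comparable to the surface gravity of a neutron star. There $h\approx1.98$, against the Landau–Zener value $\pi/2$ and the sudden value 1, so neither approximation is accurate. A realistic application would also have to include spatial density gradients, which we have not treated.

## References

[1] A. Studenikin, I. Tokarev, arXiv:1312.7270.

[2] A. Studenikin, I. Tokarev, arXiv:1206.0636.

[3] A. Grigoriev, A. Lobanov, A. Studenikin, *Phys. Lett.* **B 535** (2002) 187.

[4] M. Dvornikov, *JHEP* **10** (2014) 053.

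[5] A. Breev, M. Dvornikov, arXiv:2603.22970.

[6] E. Torrente Lujan, arXiv:hep-ph/9505209.

[7] H. Lehmann, P. Osland, T. T. Wu, arXiv:hep-ph/0006213.

[8] L. Wolfenstein, *Phys. Rev.* **D 17** (1978) 2369; S. Mikheyev, A. Smirnov, *Sov. J. Nucl. Phys.* **42** (1985) 913.

[9] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Interscience, 1965); A. Fokas, A. Its, A. Kapaev, V. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach* (AMS, 2006).

[10] T. Shahverdyan, T. Ishkhanyan, A. Grigoryan, A. Ishkhanyan, arXiv:1412.1378.

[11] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), §13.73.

[12] M. Jimbo, T. Miwa, K. Ueno, *Physica* **D 2** (1981) 306.

[13] Z. Wang, X. Xu, arXiv:2512.19381.

[14] N. Sinitsyn, E. Yuzbashyan, V. Chernyak, A. Patra, C. Sun, *Phys. Rev. Lett.* **120** (2018) 190402.

[15] N. Sinitsyn, arXiv:2603.22470.

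[16] X. Xu, arXiv:2611.41194.

[17] F. Gantmacher, M. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002).

[18] B. Schwarz, *Pacific J. Math.* **32** (1970) 203; J. Smillie, *SIAM J. Math. Anal.* **15** (1984) 530; M. Margaliot, E. Sontag, arXiv:1802.09590.

[19] C. Zener, *Proc. R. Soc.* **A 137** (1932) 696.
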